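\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the central limit theorems for ratio estimators\\ of multifractal scaling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lude\~na and Soulier showed that, in the mixed asymptotic framework, the ratio estimator of the scaling function is asymptotically normal for multiplicative cascades, multifractal random measures, and Brownian and fractional multifractal random walks. We give one short proof for all four models. It rests on an estimate for the conditional expectation of a single increment given the coarse scales. No fourth moments and no limit theorem for Gaussian chaos are needed. The condition $4q<q_\chi$ is relaxed to $2q<q_\chi$, and the Hurst index may somewhat exceed $3/4$.
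\end{abstract}

\section{Introduction}

The increments of a multifractal process $X$ obey power laws
\begin{equation}\label{eq:power}
\E\bigl[|X(t)-X(s)|^q\bigr]=m(q)\,|t-s|^{\zeta(q)}
\end{equation}
whose exponent $\zeta$, the scaling function, is strictly concave. These laws hold below an integral scale, which we take as the unit of time. The basic examples are the cascades of Mandelbrot \cite{Man} and Kahane and Peyri\`ere \cite{KP}, for which \eqref{eq:power} holds on dyadic intervals, the multifractal random measures (MRM) and random walks (MRW) of Barral and Mandelbrot \cite{BaMa} and Bacry and Muzy \cite{BM}, and the fractional walks of Lude\~na \cite{Lud} and Abry \textit{et al.}\ \cite{ACCP}.

Let $Y(I)$ be the absolute increment of the process over the interval $I$. For a measure, this is the mass of $I$. In the mixed asymptotic framework one fixes $\chi>0$ and observes $L=\lfloor 2^{n\chi}\rfloor$ integral scales. Put
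\[
N=L2^n,\qquad I_i=[i2^{-n},(i+1)2^{-n}],\quad 0\le i<N,
\]
and let $I_i^-,I_i^+$ be the halves of $I_i$. For $q>0$, the structure functions and the ratio estimator are
\[
S_{L,n}=\sum_iY(I_i)^q,\qquad S_{L,n+1}=\sum_i\{Y(I_i^-)^q+Y(I_i^+)^q\},\qquad
\tilde\zeta(q)=1+\log_2\frac{S_{L,n}}{S_{L,n+1}} .
\]
Two critical exponents are attached to the scaling function of the observed process:
\[
q_{\max}=\sup\{x:\zeta(x)\ge1\},\qquad q_\chi=\sup\{x:\zeta(x)-x\zeta'(x)<1+\chi\}.
\]
Call $r>0$ \emph{admissible} if $r<q_\chi$ and $m(r')<\infty$ for some $r'>r$. In each model $m$ is finite below $q_{\max}$. So under the standing assumption $q_\chi<q_{\max}$ of \cite{LS}, admissible simply means $r<q_\chi$.

For cascades observed on a fixed interval, Ossiander and Waymire \cite{OW} obtained consistency and mixed normal limits. Bacry \textit{et al.}\ \cite{BGHM} introduced the mixed framework, and Duvernet \cite{Duv} proved laws of large numbers in it for the MRM and the Brownian MRW. Lude\~na and Soulier \cite{LS} then showed that
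\[
v_n\{\tilde\zeta(q)-\zeta(q)\},\qquad\text{where}\quad v_n=2^{n(1+\chi-\gamma)/2},\quad \gamma=2\zeta(q)-\zeta(2q),
\]
has a Gaussian limit in all the models above. They treat the models in turn. For the MRM they use covariance estimates for pairs of intervals and expand a fourth moment. For the fractional walk they also use the diagram formula and the fourth moment theorem on Wiener space. We know of no later proof.

Our aim is to prove their four central limit theorems by a single elementary argument. Each model is a function of independent noise attached to intervals. Given the noise on the intervals longer than $l$, increments at distance $l$ are independent. The one estimate that depends on the model, Lemma~\ref{lem:one}, says that this conditioning hardly moves the mean of a term of $S_{L,n}-2^{\zeta(q)-1}S_{L,n+1}$ when $l$ is large compared with $2^{-n}$. We may therefore subtract the conditional means. What remains is a conditionally centered sum with a fixed range of dependence, and its characteristic function nearly solves the Gaussian differential equation.

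Several ingredients are borrowed. Factoring out the coarse scales and applying maximal inequalities to them is done in \cite{Duv,LS}, and the description of the coarse field by L\'evy processes is in \cite{BM,BJ}. Splitting a sum into conditionally independent classes at each scale is standard for multiplicative chaos; see Orsoni and Verreault \cite{OV} for a recent use. The differential equation is Stein's method in the form given by Bolthausen \cite{Bol}. The representation of fractional noise by white noise on intervals comes from Cioczek-Georges and Mandelbrot \cite{CM} and Bierm\'e, Estrade and Kaj \cite{BEK}, and the role of Hermite rank two goes back to Breuer and Major \cite{BrM}. No result of \cite{LS} is used.

Sections~\ref{sec:casc}, \ref{sec:mrm} and~\ref{sec:mrw} state the results for cascades, MRM and MRW. They are proved together in Section~\ref{sec:proofs}. The Appendix contains two side facts on the walks: a criterion for finite moments and the positivity of the limiting variance.

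\section{Multiplicative cascades}\label{sec:casc}

Let $W\ge0$ satisfy $\E[W]=1$ and $\E[W\log_2W]<1$. Attach independent copies $W_J$ of $W$ to the dyadic intervals $J$ of length at most $1/2$. The cascade gives a dyadic interval $I$ of length at most $1$ the mass
\[
Y(I)=|I|\,Z_I\prod_{J\supseteq I}W_J ,
\]
where $Z_I$ is a function of the weights $W_J$, $J\subsetneq I$, with the law of $Y([0,1])$. Here $\zeta(q)=q-\log_2\E[W^q]$. By \cite{KP}, $m(1)=1$, and $m(r)<\infty$ if $\zeta(r)>1$.

\medskip\noindent\textit{Consistency.} In every model, set $\xi_r(I)=Y(I)^r/\E[Y(I)^r]$ and
\[
\bar S_n=\frac1N\sum_i\xi_q(I_i),\qquad \bar S_n'=\frac1{N}\sum_i\frac{\xi_q(I_i^-)+\xi_q(I_i^+)}2 .
\]
By \eqref{eq:power},
\begin{equation}\label{eq:ratio}
\tilde\zeta(q)-\zeta(q)=\log_2(\bar S_n/\bar S_n').
\end{equation}

\begin{prop}\label{prop:cons}
For cascades and for the models of Sections~\ref{sec:mrm} and~\ref{sec:mrw}, if $q$ is admissible, then $\bar S_n\to1$, $\bar S'_n\to1$ and $\tilde\zeta(q)\to\zeta(q)$ almost surely.
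\end{prop}

\noindent\textit{Central limit theorem.} The fluctuations are carried by the centered variables
\[
D_i=2^{-n\gamma/2}\Bigl\{\xi_q(I_i)-\frac{\xi_q(I_i^-)+\xi_q(I_i^+)}2\Bigr\},\qquad Z_n=N^{-1/2}\sum_iD_i .
\]
Let $d_0$ be the variance of $D_0$ for $n=0$. For a cascade, $\E[D_i^2]=d_0$ for all $i$ and $n$. The $D_i$ are uncorrelated, because they are independent and centered given the weights $W_J$, $|J|\ge2^{-n}$.

\begin{theo}\label{th:casc}
If $2q$ is admissible, then $v_n\{\tilde\zeta(q)-\zeta(q)\}\to_d\mathbf N\bigl(0,d_0/(\log2)^2\bigr)$.
\end{theo}

This is Theorem~2.4 of \cite{LS}, where $V(q)=m(q)^2d_0$. The factor $(\log2)^{-2}$ comes from the base of the logarithm in \eqref{eq:ratio}. It is missing from all four statements in \cite{LS}.

\section{Multifractal random measures}\label{sec:mrm}

Let $P$ be a nondeterministic, infinitely divisible, independently scattered random measure on $\{(s,t):t>0\}$ with
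\[
\E[\e^{xP(A)}]=\e^{\psi(x)\mu(A)},\qquad \mu(\dd s,\dd t)=t^{-2}\,\dd s\,\dd t .
\]
Assume that $\psi$ is finite on $[0,q^*)$ for some $q^*>1$, that $\psi(0)=\psi(1)=0$, and that $\psi'(1)<1$. The function $\psi$ is strictly convex. For $0<l\le1$ put
\[
A_l(u)=\{(s,t):t\ge l,\ |s-u|<(t\wedge1)/2\},\qquad w_l(u)=P(A_l(u)),
\]
so that $\mu(A_l(u))=1+\log(1/l)$. The MRM is $M(\dd u)=\lim_{l\to0}\e^{w_l(u)}\dd u$. By construction,
\begin{equation}\label{eq:factor}
M(\dd u)=\e^{w_l(u)}M_l(\dd u),
\end{equation}
where $M_l$ is built in the same way from the restriction of $P$ to $\{t<l\}$.

We use the following facts from \cite{BM,BJ}. The measure $M$ is stationary and its mean is Lebesgue measure. If $r-\psi(r)>1$, then $\E[M([0,1])^r]<\infty$. For $0<\lambda\le1$,
\begin{equation}\label{eq:scaling}
\{M(\lambda A)\}_{A\subset[0,1]}\overset{\text{law}}=\{\lambda\e^{\Omega_\lambda}M(A)\}_{A\subset[0,1]},\qquad \E[\e^{x\Omega_\lambda}]=\lambda^{-\psi(x)},
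\end{equation}
with $\Omega_\lambda$ independent of $M$. Thus $Y(I)=M(I)$ has scaling function $\zeta(q)=q-\psi(q)$.

The observations may come from one stationary MRM, or from independent copies on the successive unit intervals. In the second case $P$ denotes the whole family of noises. The proofs cover both cases, here and in Section~\ref{sec:mrw}.

\medskip\noindent\textit{Central limit theorem.} By stationarity and \eqref{eq:scaling}, as long as $I_i$ and $I_{i+j}$ lie in the same unit interval, the covariance
\begin{equation}\label{eq:dj}
d_j=\E[D_iD_{i+j}]
\end{equation}
depends on neither $i$ nor $n$. Put $\sigma^2=d_0+2\sum_{j\ge1}d_j$.

\begin{theo}\label{th:mrm}
If $2q$ is admissible, then the series $\sigma^2$ converges absolutely and
\begin{equation}\label{eq:clt}
v_n\{\tilde\zeta(q)-\zeta(q)\}\to_d\mathbf N\bigl(0,\sigma^2/(\log2)^2\bigr).
\end{equation}
\end{theo}

Theorem~3.4 of \cite{LS} assumes $4q<q_\chi$. The constant $\Theta_q$ there is $m(q)^2\sigma^2$, and its factor $m^{-1}(q)$ should read $m^{-2}(q)$.

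\section{Multifractal random walk}\label{sec:mrw}

Given $P$, the increments $X(I)$ of the walk are jointly Gaussian and centered, with a covariance specified below, and $Y(I)=|X(I)|$. The exponents $q_\chi$, $q_{\max}$, $\gamma$ and the moments $m$ now refer to the walk. Stationarity and \eqref{eq:scaling} again give \eqref{eq:dj}. We shall see that $\sigma^2=\lim\var(Z_n)$ splits as $m(q)^2\sigma^2=\Gamma+\Sigma$, where
\begin{equation}\label{eq:split}
\Gamma=m(q)^2\lim_n\E[\var(Z_n\mid P)],\qquad \Sigma=m(q)^2\lim_n\var(\E[Z_n\mid P]).
\end{equation}
This is the decomposition used in \cite{LS}.

\subsection{The case $H=1/2$}

The conditional covariance of $X(I)$ and $X(J)$ is $M(I\cap J)$, so $\zeta(q)=q/2-\psi(q/2)$. The exponents $q_\chi$ and $q_{\max}$ of the walk are twice those of $M$.

\begin{theo}\label{th:bm}
If $2q$ is admissible for the walk, that is, if $q$ is admissible for $M$, then \eqref{eq:clt} holds, with $0<\sigma^2<\infty$.
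\end{theo}

This is Theorem~4.1 of \cite{LS}. The $D_i$ are independent given $P$, so $\Gamma=m(q)^2\E[\var(D_0\mid P)]$. This expression should replace the closed formula for $\Gamma$ in \cite{LS}. That formula uses $\cov(|x+y|^q,|x|^q)=\var(|x|^q)$ for independent centered Gaussian $x,y$, which holds for $q=2$ but not in general.

\subsection{The case $H>1/2$}

Let $1/2<H<1$. The conditional covariance of $X(I)$ and $X(J)$ is
\begin{equation}\label{eq:energy}
\En(I,J)=\int_I\int_J|u-v|^{2H-2}M(\dd u)M(\dd v).
\end{equation}
Write $\En(I)=\En(I,I)$. As in \cite{Lud,LS} we assume $2H-\psi(2)>1$, which gives $\E[\En([0,1])]<\infty$. Then $\zeta(q)=qH-\psi(q)$, and $m$ is finite below $q_{\max}$ by Lemma~\ref{lem:moments}.

\begin{theo}\label{th:fbm}
Let $2q$ be admissible. If $H\le3/4$, or more generally if $(4H-3)(1+\chi)<\gamma$, then \eqref{eq:clt} holds, with $0<\sigma^2<\infty$.
\end{theo}

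Theorem~4.4 of \cite{LS} assumes $4q<q_\chi$ and $H<3/4$, and its proof uses $m(4q)<\infty$.

\section{Proofs}\label{sec:proofs}

The positive constants $C,c$ do not depend on $n,i,k$. Put $\beta(r,p)=\zeta(r)-\zeta(pr)/p$, so that $\gamma=2\beta(q,2)$. If $p>1$ and $pr$ is admissible, then
\begin{equation}\label{eq:beta}
\|\xi_r(J)\|_p=C|J|^{-\beta(r,p)},\qquad 0\le\beta(r,p)<(1+\chi)(1-1/p).
\end{equation}
The equality is \eqref{eq:power}, and the lower bound is Jensen's inequality. The upper bound holds because $x\mapsto\{\zeta(x)-1-\chi\}/x$ has a positive derivative on $(0,q_\chi)$.

\subsection{The underlying noise}

Fix $n$. We realize each model as a function of independent noise, each element of which has an open interval as its \emph{support}.
\begin{itemize}
\item A cascade weight $W_J$ is supported by the interior of $J$.
\item The noise $P$ at $(s,t)$ is supported by $\{u:|s-u|<(t\wedge1)/2\}$.
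\item For $H=1/2$, write $X(J)=M(J)^{1/2}G_J$ for the dyadic intervals of length $2^{-n-1}$. The $G_J$ are independent standard Gaussian variables, independent of $P$, and $G_J$ is supported by the interior of $J$.
\item For $H>1/2$, let $\W$ be a Gaussian white noise on the half plane, independent of $P$, with control measure $c_Ht^{2H-4}\dd s\,\dd t$, where $c_H=(2-2H)(3-2H)$. At $(s,t)$ it is supported by $(s-t/2,s+t/2)$. Since $c_H\int_0^\infty(t-x)_+t^{2H-4}\dd t=x^{2H-2}$, the variables
\begin{equation}\label{eq:white}
X(J)=\int M\bigl(J\cap(s-t/2,s+t/2)\bigr)\,\W(\dd s,\dd t)
\end{equation}
have the conditional covariance \eqref{eq:energy}.
\end{itemize}
For $k\ge0$, let $\F_k$ be generated by the noise whose support has length at least $2^{k-n}$. Write $\E_k=\E[\,\cdot\mid\F_k]$, and let $\E_{-1}$ be the identity. The $\sigma$-fields $\F_k$ decrease in $k$. For $k>n$ they are trivial, except when $H>1/2$, in which case they involve only $\W$.

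Say that a random variable \emph{lives on} $A\subset\mathbb R$ if it is a function of the noise whose support meets $A$. Thus $D_i$ lives on $I_i$. If a variable lives on $A$, so do its conditional expectations $\E_k$. A short support cannot meet two distant sets, so
\begin{equation}\label{eq:local}
\text{variables living on sets at mutual distance at least $2^{k-n}$ are independent given $\F_k$.}
\end{equation}

\subsection{An estimate on one interval}

\begin{lem}\label{lem:one}
\textup{(i)} Let $1<p\le2$, let $pr$ be admissible, and let $J\in\{I_i,I_i^-,I_i^+\}$. Then
\[
\|\E_k\xi_r(J)\|_p\le C2^{(n-k)\beta(r,p)}\quad(-1\le k\le n),\qquad \|\E_{n+1}\xi_r(J)-1\|_p\le C2^{-cn}.
\]
\textup{(ii)} Under the hypotheses of any of the four theorems, there is $\theta>0$ such that
\[
\|\E_kD_i\|_2\le C2^{-k(1+\theta)/2}\qquad(0\le k\le n(1+\chi)).
\]
\end{lem}

\begin{proof}
The case $k=-1$ is \eqref{eq:beta}. For a cascade and $k\ge0$, $\E_k\xi_r(J)$ is a product of $(n-k)_+$ independent copies of $W^r/\E[W^r]$, and it is the same for the three intervals $J$. This gives (i), and $\E_kD_i=0$.

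In the other models, let $a(J)$ be $M(J)$, $M(J)^{1/2}$ or $\En(J)^{1/2}$, respectively. This is an increasing functional of $M$, homogeneous of degree $\kappa=1$, $1/2$ or $1$. We have $\beta(r,p)=\psi(\kappa pr)/p-\psi(\kappa r)$, and $\gamma>0$ by strict convexity. Put
\[
\bar\xi_r(J)=\E[\xi_r(J)\mid P]=a(J)^r/\E[a(J)^r],\qquad \bar D_i=\E[D_i\mid P].
\]

\emph{Step 1: the noise $P$.} If $k>n$, then $\E_k\bar\xi_r(J)=1$. Let $0\le k\le n$, $l=2^{k-n}$ and $I_i=[x,y]$. For $u\in I_i$, the cone $A_l(u)$ is the disjoint union of the core $A_l(x)\cap A_l(y)$ and of the strips $A_l(u)\setminus A_l(x)$ and $A_l(u)\setminus A_l(y)$. The strips lie on either side of the core, and their $\mu$-measures are $(u-x)/l$ and $(y-u)/l$. Hence
\begin{equation}\label{eq:levy}
w_l(u)=\omega+\Lambda\bigl((u-x)/l\bigr)+\Lambda'\bigl((y-u)/l\bigr),
\end{equation}
where $\omega$ is the $P$-measure of the core, $\Lambda$ and $\Lambda'$ are L\'evy processes with exponent $\psi$, and all three are independent. Put
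\[
\Theta^+=\sup_{s,s'\le2^{-k}}\e^{\kappa r\{\Lambda(s)+\Lambda'(s')\}},\qquad
\Theta^-=\inf_{s,s'\le2^{-k}}\e^{\kappa r\{\Lambda(s)+\Lambda'(s')\}},\qquad
F=\frac{\e^{\kappa r\omega}}{\E[\e^{\kappa r\omega}]}.
\]
Let $a_l$ be the functional $a$ evaluated at $M_l$. It is independent of $\F_k$. By \eqref{eq:factor} and monotonicity,
\[
\e^{\kappa r\omega}\,\Theta^-a_l(J)^r\le a(J)^r\le\e^{\kappa r\omega}\,\Theta^+a_l(J)^r .
\]
Take first conditional and then full expectations, and divide. The factor $\E[a_l(J)^r]$ cancels, leaving
\begin{equation}\label{eq:sandwich}
F\,\frac{\Theta^-}{\E[\Theta^+]}\le\E_k\bar\xi_r(J)\le F\,\frac{\Theta^+}{\E[\Theta^-]} .
\end{equation}
The point is that \emph{these bounds are the same for the three intervals $J$}.

The variable $F$ is independent of $\Theta^\pm$. The core has measure at most $1+\log(1/l)$, so $\|F\|_p\le C2^{(n-k)\beta(r,p)}$. Comparison with $k=0$ gives $\E[\Theta^-]\ge c$. Doob's inequality for the martingale $\e^{\kappa r\Lambda(s)-s\psi(\kappa r)}$ gives $\|\Theta^+\|_p\le C$. This proves (i) for $\bar\xi_r$.

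For $r=q$ this martingale has variance $\e^{s\gamma}-1$. Doob's inequality then gives $\|\sup_{s\le2^{-k}}|\e^{\kappa q\Lambda(s)}-1|\|_2\le C2^{-k/2}$, and so $\|\Theta^\pm-1\|_2\le C2^{-k/2}$. The difference between the two bounds in \eqref{eq:sandwich} therefore has $L^2$ norm at most $C2^{(n-k)\gamma/2}2^{-k/2}$. This difference dominates $2^{n\gamma/2}|\E_k\bar D_i|$. Thus
\begin{equation}\label{eq:Dbar}
\|\E_k\bar D_i\|_2\le C2^{-k(1+\gamma)/2}\qquad(k\ge0).
\end{equation}
For the MRM and for $H=1/2$ we have $\E_k\xi_r=\E_k\bar\xi_r$, and the proof is complete.

\emph{Step 2: the noise $\W$.} Let $H>1/2$, $k\ge0$ and $l=2^{k-n}$. Split \eqref{eq:white} into its parts over $\{t\ge l\}$ and $\{t<l\}$:
\begin{equation}\label{eq:rho}
X(J)=a(J)\bigl\{\rho G+\sqrt{1-\rho^2}\,G'\bigr\},
\end{equation}
where, given $P$, the variables $G,G'$ are independent and standard Gaussian. We have
\[
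a(J)^2\rho^2\le M(J)^2c_H\int_l^\infty t^{2H-3}\dd t\le2M(J)^2l^{2H-2},\qquad a(J)^2\ge M(J)^22^{n(2-2H)} .
\]
Hence $\rho^2\le2\cdot2^{-k(2-2H)}$. Averaging over $G'$ multiplies the Hermite component of order $j$ by $\rho^j$, and the even function $|x|^r$ has no component of order one. So $R=\E[\xi_r(J)\mid P,\F_k]-\bar\xi_r(J)$ satisfies
\[
\E[R^2\mid P]^{1/2}\le C\rho^2\bar\xi_r(J)\le C2^{-k(2-2H)}\bar\xi_r(J).
\]
Now $\E_kR$ is obtained from $R$ by integrating out part of $P$, with $\W$ fixed. Minkowski's integral inequality gives $\E[(\E_kR)^2\mid P]^{1/2}\le C2^{-k(2-2H)}\E_k\bar\xi_r(J)$. Since $p\le2$, it follows that
\[
\|\E_k\xi_r(J)-\E_k\bar\xi_r(J)\|_p\le C2^{-k(2-2H)}\|\E_k\bar\xi_r(J)\|_p .
\]
With Step~1, this proves (i). Taking $r=q$ and $p=2$, we also get
\[
\|\E_k(D_i-\bar D_i)\|_2\le C2^{-k(2-2H)-(k\wedge n)\gamma/2}.
\]
In (ii) we have $k\wedge n\ge k/(1+\chi)$, so we may take $\theta=\min\{\gamma,\ 3-4H+\gamma/(1+\chi)\}$.
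\end{proof}

\subsection{Proof of Proposition~\ref{prop:cons}}

The following law of large numbers will also be used for the theorems.

\begin{lem}\label{lem:lln}
Fix $1<p\le2$, $0\le\beta<(1+\chi)(1-1/p)$ and an integer $b\ge1$. Suppose that, for each $n$ and $0\le i<N$, the variable $\eta_i$ lives on $[(i-b)2^{-n},(i+b)2^{-n}]$ and satisfies $\|\E_k\eta_i\|_p\le C2^{(n-k)\beta}$ for $-1\le k\le n$. Then
\[
\Bigl\|\frac1N\sum_i(\eta_i-\E_{n+1}\eta_i)\Bigr\|_p\le C2^{-cn}.
\]
\end{lem}

\begin{proof}
Write $\eta_i-\E_{n+1}\eta_i=\sum_{k=-1}^n(\E_k-\E_{k+1})\eta_i$. For fixed $k$, group the indices $i$ by their residue modulo $2b+2^{k+1}$. By \eqref{eq:local}, the terms in one class are independent and centered given $\F_{k+1}$. For independent centered variables, the inequality of von Bahr and Esseen \cite{vBE} states that $\E|\sum_jx_j|^p\le2\sum_j\E|x_j|^p$. Apply it conditionally in each class, and add the classes by H\"older's inequality:
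\[
\Bigl\|\frac1N\sum_i(\E_k-\E_{k+1})\eta_i\Bigr\|_p\le C\Bigl(\frac{2^k}N\Bigr)^{1-1/p}\max_i\|\E_k\eta_i\|_p
\le C2^{\{k-n(1+\chi)\}(1-1/p)+(n-k)\beta}.
\]
The exponent is affine in $k$, and it is at most $-cn$ at $k=0$ and at $k=n$. Sum over $k$.
\end{proof}

If $q$ is admissible, choose $p\in(1,2]$ with $pq$ admissible. By \eqref{eq:beta} and Lemma~\ref{lem:one}(i), Lemma~\ref{lem:lln} applies to the terms of $\bar S_n$ and of $\bar S_n'$, and gives $\|\bar S_n-1\|_p+\|\bar S_n'-1\|_p\le C2^{-cn}$. The Borel--Cantelli lemma and \eqref{eq:ratio} prove the proposition.\qed

\subsection{Proof of Theorems~\ref{th:casc}, \ref{th:mrm}, \ref{th:bm} and~\ref{th:fbm}}

For cascades, put $d_j=0$ for $j\ge1$, so that $\sigma^2=d_0$. Choose $p\in(1,3/2]$ with $2pq$ admissible, and let $\beta=\beta(2q,p)$. By \eqref{eq:power} and \eqref{eq:beta},
\begin{equation}\label{eq:D2}
D_i^2\le C\{\xi_{2q}(I_i)+\xi_{2q}(I_i^-)+\xi_{2q}(I_i^+)\},\qquad \|D_i\|_2\le C,\qquad \|D_i\|_{2p}^2\le C2^{n\beta}.
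\end{equation}

\emph{Step 1: the variance.} If $2^k<|i-j|\le2^{k+1}$ with $k\ge0$, then \eqref{eq:local} and Lemma~\ref{lem:one}(ii) give
\[
|\E[D_iD_j]|=|\E[\E_kD_i\,\E_kD_j]|\le C|i-j|^{-1-\theta}.
\]
For fixed $j$, \eqref{eq:dj} holds for all but a proportion $O(2^{-n})$ of the indices $i$. Hence $\sum|d_j|<\infty$, and $\var(Z_n)\to\sigma^2$ by dominated convergence. For the walks the same argument applies to $\bar D_i$, by \eqref{eq:Dbar}, so the limits in \eqref{eq:split} exist.

Now fix $K\ge0$ and let $n\ge K$. By Lemma~\ref{lem:one}(ii), $|\E[\E_KD_i\,\E_KD_j]|\le C2^{-K(1+\theta)}$. When $|i-j|>2^K$, this covariance equals $\E[D_iD_j]$. Therefore
\begin{equation}\label{eq:coarse}
\|\E_KZ_n\|_2^2\le C2^K2^{-K(1+\theta)}+C\sum_{j>2^K}j^{-1-\theta}\le C2^{-K\theta},
\end{equation}
with $C$ independent of $K$. It remains to study $V=Z_n-\E_KZ_n$. Put
\[
U_i=D_i-\E_KD_i,\qquad V=N^{-1/2}\sum_iU_i,\qquad V_i=N^{-1/2}\sum_{j:|j-i|\le2^K}U_j .
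\]
Given $\F_K$, the variable $U_i$ is centered and independent of $V-V_i$, by \eqref{eq:local}. In particular $Q=N^{-1/2}\sum_iU_iV_i$ has mean $v=\var(V)$.

\emph{Step 2: $\|Q-v\|_1\to0$.} Write $Q=N^{-1}\sum_i\eta_i$, with $\eta_i=\sum_{j:|j-i|\le2^K}U_iU_j$. We check the hypothesis of Lemma~\ref{lem:lln}, with constants that may depend on $K$. For $k<K$ it follows from the last bound in \eqref{eq:D2}. For $k\ge K$ we have
\[
2\E_k|U_iU_j|\le\E_k[U_i^2+U_j^2]\le\E_k[D_i^2+D_j^2],
\]
and it follows from the first bound in \eqref{eq:D2} and Lemma~\ref{lem:one}(i). Thus $\|Q-\E_{n+1}Q\|_1\to0$.

Unless $H>1/2$, we have $\E_{n+1}Q=v$. If $H>1/2$, define $D_i'$, $U_i'$ and $Q'$ by the same formulas, with the integral \eqref{eq:white} restricted to $\{t<2\}$. These variables are independent of $\F_{n+1}$. The restriction deletes the term $\rho G$ in \eqref{eq:rho} for $k=n+1$, where $\rho^2\le2\cdot2^{-n(2-2H)}$. By dominated convergence,
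\[
\bigl\|\,|\rho G+\sqrt{1-\rho^2}\,G'|^q-|\sqrt{1-\rho^2}\,G'|^q\bigr\|_2\to0\qquad\text{as }\rho\to0 .
\]
Since $\|\bar\xi_q(J)\|_2\le C2^{n\gamma/2}$, it follows that $\|U_i-U_i'\|_2\le\|D_i-D_i'\|_2\to0$, uniformly in $i$. By the Cauchy--Schwarz inequality, $\|\E_{n+1}Q-v\|_1\le2\|Q-Q'\|_1\to0$.

\emph{Step 3: the characteristic function.} Let $\phi(z)=\E[\e^{\ii zV}]$. Since $\E[U_i\e^{\ii z(V-V_i)}]=0$,
\[
\phi'(z)=\ii N^{-1/2}\sum_i\E\bigl[U_i(1-\e^{-\ii zV_i})\e^{\ii zV}\bigr].
\]
Use $|1-\e^{-\ii x}-\ii x|\le2|x|^{2p-1}$, then H\"older's inequality and \eqref{eq:D2}, to get
\[
|\phi'(z)+zv\phi(z)|\le|z|\,\|Q-v\|_1+C_K|z|^{2p-1}N^{1-p}2^{np\beta}.
\]
By Step~2 and \eqref{eq:beta}, the right side tends to zero locally uniformly in $z$. Integrating the derivative of $\e^{vz^2/2}\phi(z)$ gives $\phi(z)-\e^{-vz^2/2}\to0$. Since $\var(Z_n)=v+\|\E_KZ_n\|_2^2$, the bound \eqref{eq:coarse} yields
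\[
\limsup_n\bigl|\E[\e^{\ii zZ_n}]-\e^{-\sigma^2z^2/2}\bigr|\le C\bigl(|z|2^{-K\theta/2}+z^22^{-K\theta}\bigr).
\]
Letting $K\to\infty$ shows that $Z_n\to_d\mathbf N(0,\sigma^2)$.

Finally, $\bar S_n-\bar S_n'=2^{n\gamma/2}N^{-1/2}Z_n$ and $2^{-n\gamma/2}N^{1/2}\sim v_n$. By \eqref{eq:ratio} and Proposition~\ref{prop:cons},
\[
v_n\{\tilde\zeta(q)-\zeta(q)\}=\frac{Z_n}{\log2}\,\{1+o_P(1)\}.
\]
This proves the four limit theorems. For the walks, $\sigma^2>0$ by Lemma~\ref{lem:pos}.\qed

\appendix
\section{Appendix: Additional lemmas}

The first lemma serves only to express admissibility for the fractional walk in terms of $\zeta$. Its proof is a recursion in the manner of \cite{KP}.

\begin{lem}\label{lem:moments}
Let $H>1/2$ and $\zeta(2)>1$. If $r>2$ and $\zeta(r)>1$, then $m(r)<\infty$.
\end{lem}

\begin{proof}
Let $p=r/2$, and define $\En_B$ as in \eqref{eq:energy} with the kernel truncated at level $B$. Since $r-\psi(r)>1$, the moment $e_B=\E[\En_B([0,1])^p]$ is finite. Cover $[0,1]$ by the intervals $J_i=[i/h,(i+2)/h]$, $0\le i\le h-2$, of length $l=2/h$. Two points at distance at most $1/h$ lie in a common $J_i$, so
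\[
\En_B([0,1])\le hM([0,1])^2+\sum_i\En_B(J_i).
\]
By \eqref{eq:scaling}, $\E[\En_B(J_i)^p]\le l^{\zeta(r)}e_B$.

Condition on the restriction of $P$ to $\{t\ge l\}$. The $\En_B(J_i)$ with $i$ in a fixed class modulo $4$ are then independent. As in the derivation of \eqref{eq:sandwich}, their conditional means are at most $C_h\sup_{J_i}\e^{2w_l}$, whatever $B$. This supremum is in $L^p$, by \eqref{eq:levy} and Doob's inequality. For independent nonnegative variables, Rosenthal's inequality \cite{Ros} states that $\E(\sum x_j)^p\le C_p\{(\sum\E x_j)^p+\sum\E x_j^p\}$. Applied in each class, it gives
\[
e_B\le C_h+Ch^{1-\zeta(r)}e_B ,
\]
where $C$ depends on neither $h$ nor $B$, and $C_h$ does not depend on $B$. Choose $h$ with $Ch^{1-\zeta(r)}\le1/2$, and let $B\to\infty$.
\end{proof}

\begin{lem}\label{lem:pos}
In Theorems~\ref{th:bm} and~\ref{th:fbm}, $\Gamma>0$.
\end{lem}

\begin{proof}
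Let $\mathcal H$ be generated by $P$ and by the Gaussian noise whose support is contained in none of the intervals $I_i^\pm$. Given $\mathcal H$, the increments $X(I_i^\pm)$ are independent and Gaussian, so
\[
\E[\var(Z_n\mid P)]\ge\E[\var(Z_n\mid\mathcal H)]=\frac1N\sum_i\E[\var(D_i\mid\mathcal H)].
\]
The terms on the right depend on neither $i$ nor $n$. This follows from stationarity and \eqref{eq:scaling}, and, for $H>1/2$, from the homogeneity of the control measure of $\W$.

The variance of $X(I_i^\pm)$ given $\mathcal H$ is positive when $M(I_i^\pm)>0$. By \eqref{eq:factor} this is a tail event, and it has positive probability, so it is almost sure. The function $|x+y|^q-2^{\zeta(q)-1}(|x|^q+|y|^q)$ is continuous and not constant. Hence $\var(D_i\mid\mathcal H)>0$ almost surely.
\end{proof}

\end{document}
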